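\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\df}[1]{{\bf \textsf{#1}}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

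\title[Equations of Gaussian mixtures]{Mixtures of three Gaussians\\ are not defined in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equations satisfied by the moments of order at most $d$ of a mixture of $r$ Gaussians. For $r \ge 3$ and $d \ge 3r$, we show that the corresponding secant variety cannot be cut out, even as a set, by equations of degree less than $d/8$. Hence Sam's uniform bounds for the ideals and syzygies of secant varieties of Veronese embeddings, which are the case of zero covariance, do not extend to Gaussians. On the line the threshold is sharp: equations of degree independent of $d$ cut out the variety if and only if $r \le 2$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{secver, secsyz}, Sam proved that in characteristic $0$ the ideal of the $r$th secant variety of the $d$th Veronese embedding, and each of its syzygy modules, is generated in degrees that are bounded independently of $d$. This secant variety is the closure of the set of moment vectors, up to order $d$, of mixtures of $r$ point masses. Replacing point masses by Gaussians gives the moment varieties of Gaussian mixtures, which go back to Pearson's method of moments and were introduced as projective varieties by Am\'endola, Faug\`ere and Sturmfels \cite{AFS}. For one Gaussian on the line the ideal is generated by cubics for every $d$ \cite[Proposition 2]{AFS}, and all of the secant varieties have the expected dimension \cite[Theorem 1]{ARS}. Little is known about their equations: already for $r=2$ and $d=6$ one gets a hypersurface of degree $39$ \cite[Theorem 1]{AFS}. Sam's theorems, and the set-theoretic finiteness theorems for bounded rank tensors \cite{DK} and for mixtures of product distributions \cite{AKS}, suggest asking whether the degrees of these equations are bounded in terms of $r$.

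We show that they are not. For $r \ge 3$ and $d \ge 3r$, any system of equations that defines the variety as a set contains one of degree at least $d/8$ (Theorem~\ref{thm:main}). This holds for Gaussians in any number of variables (Theorem~\ref{thm:multi}), and it forces the degrees of the $i$th syzygies to be unbounded for every $i \ge 1$ (Corollary~\ref{cor:syz}). The reason is concrete: if we start with a mixture of $r-3$ Gaussians and change its top nine moments arbitrarily, then no equation of degree less than $d/8$ can tell the result from a mixture of $r$ Gaussians. Three components are necessary for this behavior, since we also prove that mixtures of two Gaussians on the line are cut out as a set in degree independent of $d$ (Theorem~\ref{thm:two}). We do not determine the exact rate of growth for $r \ge 3$, nor whether the ideal is generated in bounded degree for $r=2$.

The proof starts from the three-term recurrence for Gaussian moments, as in \cite{AFS, ARS}. The moments are distinguished from the other solutions of this recurrence by a condition at index $0$, and an equation of small degree which only involves moments of order close to $d$ cannot detect that condition. Using the other solutions and a cube root of unity, we produce enough cancellation to find a linear space which satisfies all equations of small degree but is too large to lie in the secant variety.

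\subsection*{Notation}

We work over $\bC$, and with affine cones in place of projective varieties. Let $V = \bC^{d+1}$, with coordinates $x_0, \dots, x_d$. For $0 \le k \le d$, set
\[
\Lambda_k = \{x \in V \mid x_i = 0 \text{ for } i < d-k\},
\]
so that $\dim \Lambda_k = k+1$. The \df{weight} of the variable $x_i$ is $d-i$. The torus $T = (\bC^\times)^2$ acts on $V$ by $((c,s) \cdot x)_i = c s^{d-i} x_i$, so the ideal of a $T$-stable set is homogeneous for both degree and weight.

Given a closed cone $X$, we write $\Sec_r(X)$ for the closure of the $r$-fold sum $X + \cdots + X$, with $\Sec_0(X) = 0$. We write $\delta(X)$ for the least $m$ such that $X$ is the zero set of a collection of polynomials of degree $\le m$.

\section{Three-term recurrences}

\subsection{Moment cones}

Assume that $d \ge 2$. Fix a strictly monotone sequence of positive real numbers $\gamma_1, \dots, \gamma_{d-1}$ and consider the recurrence
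\begin{align} \label{eqn:rec}
x_{i+1} = \alpha x_i + \gamma_i \beta x_{i-1} \qquad (1 \le i \le d-1).
\end{align}
When $\beta \ne 0$, a solution is determined by any two consecutive entries. Let $Y \subseteq V$ be the set of all $x$ which satisfy \eqref{eqn:rec} for some $\alpha \in \bC$ and some $\beta \in \bC^\times$. This set is $T$-stable: if $x$ is a solution for $(\alpha, \beta)$, then $(s^i x_i)_i$ is a solution for $(s\alpha, s^2\beta)$.

\begin{definition} \label{def:cone}
Fix a nonzero polynomial $h_1 \in \bC[\alpha]$. Let $h(\alpha) = (h_0, h_1, \dots, h_d)$ be the solution of \eqref{eqn:rec} with $\beta = 1$ and $h_0 = 1$. The \df{moment cone} $X$ attached to $\gamma$ and $h_1$ is the closure of $T \cdot \{h(\alpha) \mid \alpha \in \bC\}$.
\end{definition}

The cone $X$ is irreducible of dimension at most $3$. By induction, $\deg h_d \ge d-1$. Also $h_d$ and $h_{d-1}$ have no common root, since running \eqref{eqn:rec} backwards would make it a root of $h_0$.

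\begin{example} \label{eg:gauss}
The moments $m_i(\alpha,\beta)$ of the Gaussian with mean $\alpha$ and variance $\beta$ are given by
\[
\sum_{i \ge 0} m_i(\alpha,\beta) \frac{t^i}{i!} = \exp(\alpha t + \beta t^2/2).
\]
They satisfy \eqref{eqn:rec} with $\gamma_i = i$, and $m_0 = 1$, $m_1 = \alpha$. So the moment cone with $\gamma_i = i$ and $h_1 = \alpha$ is the cone over the Gaussian moment surface of \cite{AFS}. We denote it by $\cG_d$. By \cite[Theorem 1]{ARS}, for all $r$ and $d$ we have
\begin{align} \label{eqn:dim}
\dim \Sec_r(\cG_d) = \min(3r, d+1).
\end{align}
\end{example}

\subsection{Equations of small weight}

The set $Y$ has one more parameter than a moment cone $X$, but this is invisible in weights less than $d$.

\begin{lemma} \label{lem:weight}
Let $F$ be a polynomial on $V$ all of whose monomials have weight $< d$. If $F$ vanishes on $X$, then it vanishes on $Y$.
\end{lemma}

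\begin{proof}
Since $X$ is $T$-stable, we may assume that $F$ is homogeneous for both degree and weight. Let $\kappa < d$ be its weight. Put $u = x_d$, $v = x_{d-1}$, $a = 1/\beta$ and $b = \alpha/\beta$, and rewrite \eqref{eqn:rec} as
\[
x_{i-1} = \gamma_i^{-1}(a x_{i+1} - b x_i).
\]
This defines a polynomial map $\phi(u,v,a,b)$ from $\bC^4$ to $V$, and $Y$ is the image of the locus $a \ne 0$. Give $u,v,a,b$ the weights $0,1,2,1$. Then $x_{d-j} \circ \phi$ is a linear form in $(u,v)$ and is homogeneous of weight $j$. Hence $G = F \circ \phi$ is homogeneous in $(u,v)$ and is homogeneous of weight $\kappa$. It follows that $G_0(v,b) = G(1,v,1,b)$ has total degree $\le \kappa$, and that $G = 0$ if $G_0 = 0$.

Now $h(b) = \phi(h_d(b), h_{d-1}(b), 1, b)$ lies in $X$ for all $b$, so $G_0(h_{d-1}(b)/h_d(b), b) = 0$. Since $h_d$ and $h_{d-1}$ are coprime, Gauss's lemma shows that $G_0$ is divisible by $h_d(b) v - h_{d-1}(b)$. The latter has total degree at least $d$, so $G_0 = 0$.
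\end{proof}

\begin{corollary} \label{cor:weight}
Let $F$ be a polynomial on $V$ all of whose monomials have weight $< d$. If $F$ vanishes on $X+X+X$, then it vanishes on $Y+Y+Y$.
\end{corollary}

\begin{proof}
The variables have nonnegative weights, so for any $z \in V$ the monomials of the polynomial $x \mapsto F(x+z)$ also have weight $<d$. Apply Lemma~\ref{lem:weight} to one summand at a time.
\end{proof}

\subsection{Linear spaces at infinity}

The next lemma turns cancellation among the top coordinates into a linear space. We say that a map is open at a point if it takes every neighborhood of that point to a neighborhood of its image.

\begin{lemma} \label{lem:limit}
Let $\psi = (\psi_0, \dots, \psi_d) \colon U \to V$ be a holomorphic map from a complex manifold, let $o \in U$, and let $1 \le k \le d$. Suppose that $(\psi_d, \dots, \psi_{d-k+1}) \colon U \to \bC^k$ vanishes at $o$ and is open at $o$, and that $\psi_{d-k}(o) \ne 0$. Then the closure of $T \cdot \psi(U)$ contains $\Lambda_k$.
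\end{lemma}

\begin{proof}
Pick $c_0, \dots, c_{k-1} \in \bC$. By openness, for small $\eps \ne 0$ there are points $o_\eps$, tending to $o$ as $\eps \to 0$, with $\psi_{d-j}(o_\eps) = \eps^{k-j} c_j$ for $0 \le j < k$. The entry of $(\eps^{-k}, \eps) \cdot \psi(o_\eps)$ in position $d-j$ is $\eps^{j-k} \psi_{d-j}(o_\eps)$. Its limit is $c_j$ if $j<k$, is $\psi_{d-k}(o)$ if $j=k$, and is $0$ if $j>k$. The scalar multiples of these limits are dense in $\Lambda_k$.
\end{proof}

\begin{proposition} \label{prop:nine}
If $d \ge 9$, then the closure of $Y+Y+Y$ contains $\Lambda_8$.
\end{proposition}

\begin{proof}
Put $n = d-5$ and $g_k = \gamma_{n+k}$. Take $\beta = 1$ and choose $\alpha$ with $\alpha^2 = -g_2$. Let $y$ and $z$ be the solutions of \eqref{eqn:rec} with $(y_n, y_{n+1}) = (0,1)$ and $(z_n, z_{n+1}) = (1,0)$. Their top eight entries are as follows.
\[
\renewcommand{\arraystretch}{1.3}
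\begin{array}{c|c|c|c}
i & y_i & z_i & \alpha z_i/y_i \\ \hline
n-2 & -\alpha/(g_{-1}g_0) & (g_0-g_2)/(g_{-1}g_0) & g_2-g_0 \\
n-1 & 1/g_0 & -\alpha/g_0 & g_2 \\
n & 0 & 1 & \\
n+1 & 1 & 0 & 0 \\
n+2 & \alpha & g_1 & g_1 \\
n+3 & 0 & \alpha g_1 & \\
n+4 & \alpha g_3 & g_1(g_3-g_2) & g_1(g_3-g_2)/g_3 \\
n+5 & -g_2 g_3 & \alpha g_1(g_3-g_2+g_4) & g_1(g_3-g_2+g_4)/g_3
\end{array}
\]
One more step backwards gives $y_{n-3} = (g_{-1}-g_2)/(g_{-2}g_{-1}g_0)$, which is nonzero.

Let $M$ be the set of triples consisting of a point of $\bC \times \bC^\times$ and a solution of \eqref{eqn:rec} for those parameters. It is a manifold with coordinates $\alpha, \beta, x_n, x_{n+1}$. Let $L \subseteq V$ be the image of the differential of the projection $M \to V$ at $(\alpha,1,y)$. Varying $x_n$ and $x_{n+1}$ shows that $y,z \in L$. Differentiating $(s^i y_i)_i$ at $s=1$ shows that $\tilde{y} = (i y_i)_i$ lies in $L$. Varying $\alpha$ gives a vector $y' \in L$ with $y'_n = 0$ and $y'_{n+3} = 2\alpha$.

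Divide the top eight indices into residue classes modulo $3$:
\[
J_0 = \{n, n+3\}, \qquad J_1 = \{n-2, n+1, n+4\}, \qquad J_2 = \{n-1, n+2, n+5\}.
\]
We claim that each projection $L \to \bC^{J_c}$ is surjective. For $c=0$, use $z$ and $y'$. For $c=1,2$, the entries of $y$ on $J_c$ are nonzero, so $y, \tilde{y}, z$ are dependent on $J_c$ only if $\alpha z_i/y_i$ is an affine function of $i \in J_c$. From the table, the second differences of this function on $J_1$ and $J_2$ are
\[
(g_2-g_0) + \frac{g_1}{g_3}(g_3-g_2) \qquad \text{and} \qquad (g_2-g_1) + \frac{g_1}{g_3}(g_4-g_2).
\]
Both are nonzero because $\gamma$ is positive and strictly monotone. This proves the claim.

We combine the three classes by the classical device of averaging over roots of unity. Let $\omega$ be a primitive cube root of unity and let $\tau \in T$ be the element which multiplies $x_i$ by $\omega^{i-n}$. Define $\psi \colon M^3 \to Y+Y+Y$ by sending three solutions $x, x', x''$ to $x + \tau x' + \tau^2 x''$, and let $o$ be the point with all three components equal to $(\alpha,1,y)$. Then $\psi_i(o)$ is $3y_i$ if $i \equiv n \pmod 3$ and is $0$ otherwise. Since $y_n = y_{n+3} = 0$, the top eight entries of $\psi(o)$ vanish, while $\psi_{d-8}(o) = 3y_{n-3} \ne 0$.

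The image of the differential of $\psi$ at $o$ is $L + \tau L + \tau^2 L$. For $e \in L$ it contains
\[
\tfrac{1}{3}(e + \omega^{-c} \tau e + \omega^{-2c} \tau^2 e),
\]
which agrees with $e$ at the indices congruent to $n+c$ and is zero elsewhere. By the claim, $(\psi_d, \dots, \psi_{d-7})$ is a submersion at $o$. Now apply Lemma~\ref{lem:limit} with $k=8$.
\end{proof}

\begin{remark}
Some hypothesis on $\gamma$ is needed. If $\gamma$ is constant, then a sum of three solutions satisfies a recurrence of order $6$ with constant coefficients, so it cannot have six consecutive zeros unless it is zero. The moments of a mixture of point masses also satisfy a recurrence with constant coefficients. This is where the Gaussian case departs from the Veronese case.
\end{remark}

\section{Equations of secant varieties}

\subsection{Three or more components}

\begin{proposition} \label{prop:extra}
Let $X$ be a moment cone, and suppose that $r \ge 3$ and $d \ge 9$. Every polynomial of degree $< d/8$ which vanishes on $\Sec_r(X)$ also vanishes on $\Lambda_8 + \Sec_{r-3}(X)$.
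\end{proposition}

\begin{proof}
Let $F$ be such a polynomial. For $z \in \Sec_{r-3}(X)$, the polynomial $x \mapsto F(x+z)$ has degree $< d/8$ and vanishes on $\Sec_3(X)$. So it is enough to treat $r=3$. We may then assume that $F$ is homogeneous of degree $m<d/8$ and weight $\kappa$.

If $\kappa \ge d$, then $\kappa > 8m$, so every monomial of $F$ involves a variable of weight $>8$. Those variables vanish on $\Lambda_8$. If $\kappa < d$, then $F$ vanishes on $Y+Y+Y$ by Corollary~\ref{cor:weight}, and hence on $\Lambda_8$ by Proposition~\ref{prop:nine}.
\end{proof}

By \eqref{eqn:dim}, the condition $d \ge 3r$ in the next theorem says exactly that $\Sec_r(\cG_d) \ne V$.

\begin{theorem} \label{thm:main}
If $r \ge 3$ and $d \ge 3r$, then $\delta(\Sec_r(\cG_d)) \ge d/8$.
\end{theorem}

\begin{proof}
Let $W$ be the closure of $\Lambda_8 + \Sec_{r-3}(\cG_d)$. By Proposition~\ref{prop:extra}, it suffices to show that $W$ is not contained in $\Sec_r(\cG_d)$.

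Let $\pi \colon V \to V/\Lambda_8$ be the map which forgets the top nine moments. The closure of $\pi(\Sec_k(\cG_d))$ is the corresponding secant variety for moments of order $\le d-9$, so it has dimension $\min(3k, d-8)$ by \eqref{eqn:dim} (this is clear when $d-9<2$). Since $d - 8 > 3(r-3)$, we get
\[
\dim \pi(W) = 3r-9, \qquad \dim W = 3r, \qquad \dim \pi(\Sec_r(\cG_d)) > 3r-9.
\]
The variety $\Sec_r(\cG_d)$ is irreducible of dimension $3r$, so if it contained $W$ it would equal $W$. This is impossible, because their images under $\pi$ have different dimensions.
\end{proof}

In particular, the bounds in \cite{secver} and \cite[\S 3]{secsyz} have no Gaussian analogue in any positive homological degree.

\begin{corollary} \label{cor:syz}
Let $S = \bC[x_0, \dots, x_d]$ and let $A$ be the coordinate ring of $\Sec_r(\cG_d)$, where $r \ge 3$. If $i \ge 1$ and $d \ge 3r+i-1$, then $\Tor_i^S(A, \bC)$ is nonzero in some degree $\ge d/8 + i - 1$.
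\end{corollary}

\begin{proof}
Let $\mathbf{F}_\bullet$ be the minimal free resolution of $A$ and let $t_j$ be the largest degree of a generator of $\mathbf{F}_j$. Theorem~\ref{thm:main} gives $t_1 \ge d/8$. For $j < i$ we have $\Ext^j_S(A,S) = 0$, since the codimension $d+1-3r$ is at least $i$. By minimality, a basis element of $\mathbf{F}_j^*$ is not a boundary, so it has nonzero image in $\mathbf{F}_{j+1}^*$. Hence $t_{j+1} > t_j$.
\end{proof}

\subsection{Two components}

We now show that Theorem~\ref{thm:main} fails for $r=2$. By \eqref{eqn:dim} we may assume that $d \ge 6$. The difference is that the linear spaces which arise at infinity now lie in the secant variety. The first assertion below already appears in the proof of \cite[Proposition 2]{AFS}.

\begin{lemma} \label{lem:five}
We have $\Lambda_1 \subseteq \cG_d$ and $\Lambda_4 \subseteq \Sec_2(\cG_d)$.
\end{lemma}

\begin{proof}
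For the first inclusion, apply Lemma~\ref{lem:limit} with $k=1$ to $\alpha \mapsto h(\alpha)$ at a root of $h_d$.

For the second, put $N = d-2$ and let $\theta(\alpha)$ be the restriction of $m_N - N m_{N-1}$ to the line $\alpha + \beta = N+1$. Since $m_N = \alpha^N + \binom{N}{2} \alpha^{N-2} \beta + \cdots$, we have
\[
\theta(\alpha) = \alpha^N - \tfrac{1}{2}N(N+1) \alpha^{N-1} + \cdots, \qquad \theta(N+1) = (N+1)^{N-1}.
\]
If $\theta$ had only one root, then it would equal $(\alpha - (N+1)/2)^N$, and evaluating at $N+1$ would give $2^N = N+1$. So $\theta$ has two distinct roots. At a root we have $\beta \ne 0$, so no two consecutive moments vanish, and therefore $m_{N-1} \ne 0$. Let $x$ be the multiple of the moment vector with $x_{N-1} = 1$. Then $x_N = N$, and the recurrence gives
\[
(x_{d-4}, x_{d-3}, x_{d-2}, x_{d-1}, x_d) = \Big( \frac{1 - 1/\beta}{N-1},\ 1,\ N,\ N(N+1),\ N(N+1)^2 \Big).
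\]
So the vectors obtained from two distinct roots agree in their top four entries and differ in the next one. In other words, the map
\[
\psi \colon \bC^6 \to \Sec_2(\cG_d), \qquad \psi_i(c, \alpha, \beta, c', \alpha', \beta') = c\, m_i(\alpha, \beta) - c'\, m_i(\alpha', \beta')
\]
has a point $o$ at which $\psi_d, \dots, \psi_{d-3}$ vanish and $\psi_{d-4}$ does not.

Let $\Phi$ be the common zero set of $\psi_d, \dots, \psi_{d-3}$. It is stable under scaling $(c,c')$, and under multiplying the means by $s$ and the variances by $s^2$. Consider a point of $\Phi$ near $o$ and put $x_i = c\, m_i(\alpha,\beta)$. Subtracting the two recurrences gives
\[
(\alpha - \alpha') x_i + i (\beta - \beta') x_{i-1} = 0 \qquad (i = N, N+1).
\]
The ratio $(\beta'-\beta)/(\alpha-\alpha')$ is close to $1$, and we can make it equal to $1$ using a value of $s$ close to $1$. Then $x_N = N x_{N-1}$ and $x_{N+1} = (N+1) x_N$. The recurrences at $i=N$ now give $\alpha + \beta = \alpha' + \beta' = N+1$, so $\alpha$ and $\alpha'$ are roots of $\theta$, and they determine $c/c'$. Hence $\Phi$ has dimension $2$ at $o$. The restriction of $(\psi_d, \dots, \psi_{d-3})$ to a general $4$-plane through $o$ therefore has an isolated zero at $o$, and so it is open at $o$. Apply Lemma~\ref{lem:limit} with $k=4$.
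\end{proof}

Identify $x \in V$ with $f = \sum_i x_i t^i/i!$ in $\bC[t]/(t^{d+1})$. From now on a prime denotes the derivative $\partial$ with respect to $t$. For $p = \alpha + \beta t$, set $E_p = \exp(\alpha t + \beta t^2/2)$ and $D_p = \partial - p$, so that $D_p(gE_p) = g'E_p$. Given distinct polynomials $p,q$ of degree $\le 1$, put $w = q-p$ and define
\[
P = (w D_q - w') D_p, \qquad Q = D_q^2 D_p, \qquad R = D_p^2 D_q.
\]
Since $D_p E_q = wE_q$, all three operators annihilate $E_p$ and $E_q$. The first is the classical Wronskian operator of these two functions, and expands as
\begin{align} \label{eqn:P}
P = w \partial^2 - (w(p+q) + w') \partial + (wpq + w'p - wp').
\end{align}
Exchanging $p$ and $q$ changes the sign of $P$ and exchanges $Q$ and $R$.

Let $\bP$ be the projective space of operators of order $\le 3$ whose coefficients are polynomials of degree $\le 3$, and let $Z \subseteq \bP \times \bP \times \bP$ be the closure of the set of all triples $(P,Q,R)$. This is an irreducible projective variety which does not depend on $d$. The first operator of any point of $Z$ has order $\le 2$, so the conditions below depend only on $f$ modulo $t^{d+1}$.

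\begin{proposition} \label{prop:kernel}
An element $f \in V$ lies in $\Sec_2(\cG_d)$ if and only if there is a point $(P_0,Q_0,R_0) \in Z$ such that
\begin{align} \label{eqn:kernel}
P_0 f \equiv 0 \pmod{t^{d-1}}, \qquad Q_0 f \equiv R_0 f \equiv 0 \pmod{t^{d-2}}.
\end{align}
\end{proposition}

\begin{proof}
The set of $f$ satisfying this condition is closed because $Z$ is projective. It contains the span of $E_p$ and $E_q$ whenever $p \ne q$, so it contains $\Sec_2(\cG_d)$.

Conversely, suppose that \eqref{eqn:kernel} holds. The point $(P_0,Q_0,R_0)$ is the limit at $\eps = 0$ of the triple attached to some $p \ne q$ with coefficients in $\bC(\!(\eps)\!)$. For nonzero $g \in \bC(\!(\eps)\!)[t]$, write $g = \eps^{\nu(g)}(\bar{g} + O(\eps))$ with $0 \ne \bar{g} \in \bC[t]$, and set $\nu(0) = \infty$. Then $\nu$ is a valuation and $\nu(g') \ge \nu(g)$. When $\nu(g) \ge 0$, write $g_0$ for the value of $g$ at $\eps = 0$. Up to exchanging $p$ and $q$, there are three cases.

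\begin{itemize}
\item Suppose that $\nu(p) \ge 0$ and $\nu(q) \ge 0$. Then $P_0 = (\bar{w} D_{q_0} - \bar{w}') D_{p_0}$ and $Q_0 = D_{q_0}^2 D_{p_0}$. Since $Q_0$ is monic of order $3$, the element $f$ is the truncation of a power series $F$ with $Q_0 F = 0$. So $D_{p_0} F = \ell E_{q_0}$ for a polynomial $\ell$ of degree $\le 1$. Then $P_0 F$ is the constant $\bar{w} \ell' - \bar{w}' \ell$ times $E_{q_0}$. By \eqref{eqn:kernel} this constant is zero, so $\ell = c\bar{w}$ for some $c \in \bC$.

The series $H = \eps^{-\nu(w)}(E_q - E_p)$ satisfies $H(0) = 0$ and $D_p H = \eps^{-\nu(w)} w E_q$. Solving recursively for its coefficients shows that it has a limit $H_0$ at $\eps = 0$, with $D_{p_0} H_0 = \bar{w} E_{q_0}$. Hence $F = cH_0 + F(0) E_{p_0}$. This is the limit of $cH + F(0) E_p$, which is in the span of $E_p$ and $E_q$. So $f \in \Sec_2(\cG_d)$.

\item Suppose that $\nu(p) \ge 0 > \nu(q)$. Then, up to scalars, $P_0 = \bar{q}^2 D_{p_0}$ and $R_0 f = D_{p_0}^2(\bar{q} f)$. If $\bar{q}(0) \ne 0$, then the condition on $P_0 f$ says that $f$ is a scalar multiple of $E_{p_0}$ modulo $t^d$. Otherwise $\bar{q}$ is a multiple of $t$, and the condition on $R_0 f$ says that $tf \equiv \ell E_{p_0} \pmod{t^d}$ with $\deg \ell \le 1$. Here $\ell(0) = 0$, so $f$ is a scalar multiple of $E_{p_0}$ modulo $t^{d-1}$. Either way $f \in \cG_d + \Lambda_1$, which lies in $\Sec_2(\cG_d)$ by Lemma~\ref{lem:five}.

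\item Suppose that $\nu(p) < 0$ and $\nu(q) < 0$. In \eqref{eqn:P}, the term $wpq$ has strictly smaller valuation than all of the others. So $P_0$ is multiplication by $\bar{w}\bar{p}\bar{q}$, a nonzero polynomial of degree $\le 3$. Hence $t^{d-4}$ divides $f$, i.e., $f \in \Lambda_4$, and we are done by Lemma~\ref{lem:five}. \qedhere
\end{itemize}
\end{proof}

\begin{theorem} \label{thm:two}
There is a constant $C$ such that $\delta(\Sec_2(\cG_d)) \le C$ for all $d$. Consequently, $\delta(\Sec_r(\cG_d))$ is bounded independently of $d$ if and only if $r \le 2$.
\end{theorem}

\begin{proof}
Let $k$ and $e$ be the dimension and degree of $Z$ in the Segre embedding. Each scalar condition in \eqref{eqn:kernel} is bilinear in $f$ and one of the three operators. Multiplying it by all products of coordinates on the other two factors, we obtain linear forms $\ell_1(f), \dots, \ell_s(f)$ in the Segre coordinates whose coefficients are linear in $f$. By Proposition~\ref{prop:kernel}, $f \in \Sec_2(\cG_d)$ if and only if these forms have a common zero on $Z$.

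If they have no common zero on $Z$, then neither do $k+1$ general linear combinations of them. The Chow form of $Z$ is a polynomial of degree $e$ in each of $k+1$ linear forms, which vanishes exactly when they have a common zero on $Z$ \cite[\S 3.2]{GKZ}. Evaluating it on all $(k+1)$-tuples of linear combinations of the $\ell_j(f)$ gives equations of degree $(k+1)e$ whose zero set is $\Sec_2(\cG_d)$. So we can take $C = (k+1)e$.

The last statement follows from this, Theorem~\ref{thm:main}, and the fact that $\cG_d$ is defined by cubics \cite[Proposition 2]{AFS}.
\end{proof}

\section{Complements}

The lower bound passes to Gaussians on $\mathbf{R}^n$. Let $\cG_{n,d}$ be the closure of the cone over their vectors of moments of order $\le d$, where the mean and the symmetric covariance matrix may be taken to be arbitrary and complex.

\begin{theorem} \label{thm:multi}
If $n \ge 1$, $r \ge 3$ and $d \ge 3r$, then $\delta(\Sec_r(\cG_{n,d})) \ge d/8$.
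\end{theorem}

\begin{proof}
Identify $V$ with the subspace on which every moment involving one of the last $n-1$ variables is zero. Setting all parameters to zero except the mean and variance of the first variable shows that $\cG_d \subseteq \cG_{n,d}$. The coordinate projection to $V$ takes $\cG_{n,d}$ into $\cG_d$, since a marginal of a Gaussian is Gaussian. So $\Sec_r(\cG_{n,d}) \cap V = \Sec_r(\cG_d)$, and we can restrict equations to $V$ and use Theorem~\ref{thm:main}.
\end{proof}

When $r=3$, the extra solutions that we found lie in the hyperplane $x_0 = 0$. For larger $r$ they include the moments of actual probability distributions.

\begin{corollary}
Let $r \ge 4$ and $d \ge 3r$. There is a probability density on $\mathbf{R}$ whose moment vector satisfies every equation of $\Sec_r(\cG_d)$ of degree $<d/8$, but does not lie in $\Sec_r(\cG_d)$.
\end{corollary}

\begin{proof}
Let the weights, means and variances of a mixture of $r-3$ real Gaussians range over a small open set, with weights and variances positive, and let $x$ be its moment vector. The density of the mixture is bounded below on $[0,1]$. For real $z \in \Lambda_8$, there is a unique polynomial of degree $\le d$ on $[0,1]$ with moment vector $z$. If $z$ is small, adding this function to the density gives a probability density with moment vector $x+z$. The multiples of these vectors are Zariski dense in the variety $W$ from the proof of Theorem~\ref{thm:main}, so they do not all lie in $\Sec_r(\cG_d)$. Now use Proposition~\ref{prop:extra}.
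\end{proof}

Proposition~\ref{prop:extra} applies to any moment cone, so the argument is not special to Gaussians. As an example, consider the inverse Gaussian distribution with parameters $\mu$ and $\lambda$. Its moments are given by
\[
m_0 = 1, \qquad m_1 = \mu, \qquad m_{i+1} = (2i-1) \frac{\mu^2}{\lambda} m_i + \mu^2 m_{i-1}.
\]
Let $\mathcal{M}_d$ be the closure of the cone over these vectors. Its ideal is generated by cubics and quartics \cite[\S 3]{HSY}, and $\dim \Sec_r(\mathcal{M}_d) = \min(3r,d+1)$ by \cite[Theorem 1.1]{HRSY}.

\begin{theorem}
If $r \ge 3$ and $d \ge 3r$, then $\delta(\Sec_r(\mathcal{M}_d)) \ge d/8$.
\end{theorem}

\begin{proof}
Put $c_0 = c_1 = 1$ and $c_{i+1} = (2i-1) c_i$ for $i \ge 1$. Then $x_i = m_i/c_i$ satisfies \eqref{eqn:rec} with $\alpha = \mu^2/\lambda$, $\beta = \mu^2$ and $\gamma_i = c_{i-1}/c_{i+1}$. The sequence $\gamma = (1, \frac13, \frac1{15}, \frac1{35}, \dots)$ is positive and strictly decreasing. Multiplying $\mu$ and $\lambda$ by $s$ multiplies $x_i$ by $s^i$, so in these coordinates $\mathcal{M}_d$ is the moment cone with $h_1 = 1$. The proof of Theorem~\ref{thm:main} now applies without change.
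\end{proof}

Finally, $\Sec_r(\cG_d)$ is parametrized by polynomials of degree $\le d+1$, so its degree is $O(d^{3r-1})$ for fixed $r$. An irreducible projective variety is cut out as a set by equations of degree at most its own degree. So for $r \ge 3$ the growth of $\delta(\Sec_r(\cG_d))$ is at least linear and at most polynomial in $d$; we do not know the correct exponent. We also do not know if Theorem~\ref{thm:two} holds for the generators of the ideal, or for mixtures of two Gaussians in several variables.

\end{document}
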